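\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,bbm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\cond}{\mathfrak{f}}
\newcommand{\Smin}{\mathcal{S}_k^{\min}}
\newcommand{\Sk}{\mathcal{S}_k}
\newcommand{\leg}[2]{\bigl(\frac{#1}{#2}\bigr)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}

\title{A short proof of the twist-minimal trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Child's formula for the trace of any Hecke operator on a space of twist-minimal holomorphic cusp forms, for every level, every twist-minimal character and every weight at least 2. The elliptic and hyperbolic local factors of the Eichler--Selberg formula are shown to be values of one $p$-adic integral. The cancellation among them is then deduced from the fact that the sieve discards principal series, and no longer has to be found by computation.
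\end{abstract}

\maketitle

\section{Introduction}

Every newform is a twist of one whose level cannot be lowered by twisting. These twist-minimal forms therefore determine all cusp forms, and their Fourier coefficients can be recovered from the traces of Hecke operators on the spaces which they span. An explicit formula for these traces was found by Child \cite[Theorem 2.1]{Child}. The purpose of this paper is to give a simpler proof of that formula, stated below as Theorem \ref{main}.

Traces on full spaces of cusp forms are given by the formula of Eichler and Selberg, for which we refer to \cite{CS}. The effect of twisting on newforms was worked out by Atkin and Li \cite{AL}, and Hijikata, Pizer and Shemanske \cite{HPS} decomposed newform spaces into twists by comparing traces. Booker, Lee and Str\"ombergsson \cite{BLS} introduced a sieve down to twist-minimal Maass forms, which Child carried over to holomorphic forms and arbitrary $T_n$. On the ad\`elic side, Palm \cite{Palm} and Knightly \cite{Knightly} isolate forms with prescribed local components by inserting types or matrix coefficients into the Arthur--Selberg trace formula.

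The proof in \cite{Child} decomposes each newform space into twists, inverts this decomposition, and combines the result with a trace formula for newforms. The elliptic term is then tabulated in four stages: character sums over roots of a congruence, full spaces, newform spaces and twist-minimal spaces. The prime 2 needs its own analysis, and the primes dividing both $n$ and the level need a further summation. Most of the intermediate expressions cancel, and \cite[\S1]{BLS} raises the question of why they do.

We use the same sieve, but we verify it one form at a time (Lemma \ref{sieve}), and we use that verification a second time to explain the cancellation. The local hyperbolic factor is a generating function for the multiplicities of principal series. At a prime where the character is not primitive, the sieve removes every principal series, and hence removes this factor. An integral formula shows that each elliptic factor is a combination of a hyperbolic factor and the identity factor, unless the discriminant has small valuation, and in that range at most two terms of the sieve are non-zero. None of the intermediate tables is needed, and the argument covers $p=2$ together with the odd primes.

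The ideas behind these steps have classical antecedents. The link between hyperbolic terms and principal series is well known, and the vanishing which it gives here is an elementary instance of the Selberg principle. Expressing sums of class numbers through counts of roots of a quadratic congruence is in the spirit of Zagier \cite{Zagier}. The results which we assume are the Eichler--Selberg formula, the class number formula for orders, basic newform theory, and the standard facts on conductors of local twists which also underlie \cite{BLS}.

Section \ref{statement} fixes notation and states the formula. Section \ref{structure} verifies the sieve, and section \ref{derivation} applies it. The last subsection converts our statement into the case lists of \cite{Child}, and corrects a misprint in one of them.

\section{The twist-minimal trace formula}\label{statement}

\subsection{Preliminary theory}

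We write $\nu_p$ for the $p$-adic valuation, $x_+$ for $\max(x,0)$, and $\delta_P$ for 1 or 0 according as $P$ is true or false. A Dirichlet character $\theta$ has conductor $\cond(\theta)$, is induced by a primitive character $\theta_\cond$, and factors as $\prod_p\theta_p$. A character modulo $p^j$ is regarded as a function on $\Z_p$, which vanishes on $p\Z_p$ if $j\ge1$ and is identically 1 if $j=0$. The conductor of a character $\psi$ of $\Z_p^\times$ is written $p^{s(\psi)}$.

Throughout, $\chi$ is a character modulo $N$. When a prime $p$ is under discussion, we put $e=\nu_p(N)$ and $s=s(\chi_p)$. The following definition comes from \cite{BLS}.

\begin{definition}\label{tm}
The character $\chi$ is \emph{twist-minimal} if, for each $p\mid N$ with $s<e$, either
\begin{itemize}
\item $p$ is odd, and $\chi_p$ has order 1 or $2^{\nu_2(p-1)}$; or
\item $p=2$, and one of the following holds: $s=\lfloor e/2\rfloor$; $s=2$ with $e>3$ odd; $s=0$ with $e$ odd or $e=2$.
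\end{itemize}
\end{definition}

Newforms $f=\sum a_n(f)e^{2\pi inz}$ are normalised and have weight $k$, and $f\otimes\psi$ is the newform attached to the twist of $f$ by $\psi$. We call $f$ \emph{twist-minimal} if no $f\otimes\psi$ has smaller level. The twist-minimal newforms of level $N$ and character $\chi$ span a subspace $\Smin(N,\chi)$ of the space of cusp forms $\Sk(N,\chi)$. At primes dividing the level, $T_p$ means the operator $U_p$.

We use the following facts from \cite[\S4.6]{Miyake}. The space $\Sk(M,\theta)$ has a basis consisting of the $f(uz)$, where $f$ is a newform of some level $M_f\mid M$ with character induced by $\theta_\cond$, and $u\mid M/M_f$. If $f$ is a newform of level $N$ and character $\chi$, and $p\mid N$, then $a_{pn}(f)=a_p(f)a_n(f)$. If moreover $s<e$, then by \cite[Theorem 4.6.17]{Miyake}
\begin{equation}\label{ap}
a_p(f)^2=\delta_{e=1}\,\chi_\cond(p)p^{k-2}.
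\end{equation}

For integers $t,n$ with $t^2<4n$, let $F(x)=x^2-tx+n$, with complex roots $\rho,\overline\rho$. Write $t^2-4n=d\ell^2$ with $d$ a fundamental discriminant and $\ell\ge1$. For a prime $p$ put
\[
\eta=\leg dp,\qquad \lambda=\nu_p(\ell),\qquad \gamma=\nu_p(d\ell^2),\qquad g=2\lambda+\delta_{\eta=0}.
\]
For odd $p$ we have $g=\gamma$. Working with $g$ is what allows us to include $p=2$. If $\eta=1$, then $F$ has roots $\alpha,\beta\in\Z_p$, with $\nu_p(\alpha-\beta)=\lambda$. Otherwise we have the following substitute for a root.

\begin{lemma}\label{centre}
If $\eta\ne1$, there is a unique class $x_0$ modulo $p^{\lceil g/2\rceil}$ such that
\[
\nu_p(F(x))=\min\bigl(2\nu_p(x-x_0),g\bigr)\qquad\text{for all }x\in\Z_p.
\]
It satisfies $x_0^2\equiv n\pmod{p^{\lceil g/2\rceil}}$. It is represented by $t/2+2^{\gamma/2-1}$ if $p=2$ and $\gamma$ is even, and by $t/2$ otherwise.
\end{lemma}

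\begin{proof}
Let $x_0\in\Z_p$ be the stated representative. Then $F(x_0)=(x_0-t/2)^2-d\ell^2/4$ has valuation $g$. This is clear for odd $p$. For $p=2$ the valuation is $\gamma$, $\gamma-1$ or $\gamma-2$ according as $d\equiv5\pmod 8$, $d\equiv12\pmod{16}$ or $8\mid d$, and this is $g$ in each case. Also $p^{\lceil g/2\rceil}$ divides $F'(x_0)=2x_0-t$.

In $F(x_0+y)=y^2+F'(x_0)y+F(x_0)$, the first term therefore dominates if $2\nu_p(y)<g$, and the last dominates if $2\nu_p(y)>g$. If $2\nu_p(y)=g$, then $\eta=-1$, and the valuation is $g$ because the polynomial $p^{-2\lambda}F(x_0+p^\lambda z)$ is irreducible modulo $p$. Uniqueness is clear, and $n-x_0^2=F(x_0)-x_0F'(x_0)$.
\end{proof}

When $g=0$ every element of $\Z_p$ represents the class, and we take $x_0=1$.

\subsection{Result}

Let $h(D)$ and $w(D)$ be the class number and the number of units of the order of discriminant $D<0$. Put $I_0=1$, and $I_j=p^j+p^{j-1}$ for $j\ge1$.

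\begin{theorem}[Child]\label{main}
Let $k\ge2$ and $n\ge1$, and let $\chi$ be a twist-minimal character modulo $N$. The trace of $T_n$ on $\Smin(N,\chi)$ is zero unless $\chi(-1)=(-1)^k$ and $\gcd((N/\cond(\chi))^2,n^2,N)$ is square-free. Under these two conditions it is $C_1-C_2-C_3+C_4$, where
\begin{align*}
C_1&=\frac{k-1}{12}\,n^{k/2-1}\chi_\cond(\sqrt n)\prod_{p\mid N}D_p,\\
C_2&=\sum_{t^2<4n}\frac{\rho^{k-1}-\overline\rho^{k-1}}{\rho-\overline\rho}\,\frac{h(d)}{w(d)}\prod_{p\mid \ell N}S_p,\\
C_3&=\delta_{\cond(\chi)=N}\sideset{}{'}\sum_{u\mid n,\ u\le\sqrt n}u^{k-1}\prod_{p\mid N}\bigl(\chi_p(u)+\chi_p(n/u)\bigr),\\
C_4&=\delta_{k=2,\,\chi=\one}\;\mu(N)\prod_{p\mid n,\ p\nmid N}\sigma(p^{\nu_p(n)}).
\end{align*}
Here a character vanishes at $\sqrt n$ if $n$ is not a square, and the dash halves the term $u=\sqrt n$. With $\varepsilon=\gcd(2,p-1,e)$, the factors of $C_1$ are
\begin{equation}\label{Dp}
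D_p=\begin{cases}
I_e&\text{if }s=e,\\
p-1&\text{if }s<e=1,\\
(p-1)(p-1+2s)/\varepsilon&\text{if }s<e=2,\\
p^{e-3}(p-1)^2(p+1)/\varepsilon&\text{if }s<e,\ e\ge3.
\end{cases}
\end{equation}
The factors of $C_2$ are as follows. If $p\nmid N$, then $S_p=p^\lambda+(1-\eta)\frac{p^\lambda-1}{p-1}$. If $s=e\ge1$, then
\begin{equation}\label{Sprim}
S_p=\begin{cases}
p^\lambda\bigl(\chi_p(\alpha)+\chi_p(\beta)\bigr)&\text{if }\eta=1,\\
\chi_p(x_0)\Bigl(2p^\lambda+(1-\eta)\frac{2p^\lambda-I_e}{p-1}\Bigr)&\text{if }\eta\ne1,\ g\ge2e-1,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
If $s<e=1$, then $S_p=\eta-1$. If $s<e$ and $e\ge2$, then
\begin{equation}\label{Simprim}
S_p=\begin{cases}
(\eta-1)\chi_p(x_0)D_p/(p-1)&\text{if }\eta\ne1,\ g\ge e-1,\\
p^{e-3}(1-\eta p)\chi_p(x_0)&\text{if }\eta\ne1,\ g=e-2>0,\ 2s<e,\\
1+\delta_{p>2}\leg np&\text{if }\eta\ne1,\ g=e-2=0,\ s=0,\\
0&\text{otherwise.}
\end{cases}
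\end{equation}
\end{theorem}

In \cite{Child} the factors $S_p$ are written in terms of $\gamma$ and $t/2$. We make the translation in section \ref{compare}.

\section{Structural theory}\label{structure}

\subsection{Levels of twists}

Let $f$ be a newform with character induced by $\chi_\cond$, and let $\pi_p$ be the local component at $p$ of its automorphic representation. For a primitive character $\psi$, the level of $f\otimes\psi$ is $\prod_pp^{c_p(\psi_p)}$, where $c_p(\psi_p)$ is the conductor exponent of the corresponding twist of $\pi_p$ \cite{Casselman}. Moreover $a_n(f\otimes\psi)=\psi(n)a_n(f)$ for $n$ coprime to $\cond(\psi)$. In particular, $f$ is twist-minimal if and only if $c_p(\one)=\min c_p$ for all $p$.

As a function on characters $\psi$ of $\Z_p^\times$, each $c=c_p$ is of one of two types.
\begin{itemize}
\item[(A)] There are characters $\chi_1,\chi_2$ with $\chi_1\chi_2=\chi_p$, and there is $\iota\in\{0,1\}$, with $\iota=0$ unless $\chi_1=\chi_2$, such that
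\[
c(\psi)=\max\bigl(\iota,\ s(\chi_1\psi)+s(\chi_2\psi)\bigr).
\]
\item[(B)] For all $\psi$ we have $c(\psi)\ge\max(2,2s(\chi_p\psi^2))$. Also $c(\one)\le\max(c(\psi),2s(\psi))$, with equality if $c(\psi)\ne2s(\psi)$.
\end{itemize}
Type (A) covers the principal series ($\iota=0$) and the special representations ($\iota=1$); see \cite[\S1]{Schmidt}. Type (B) covers the supercuspidal representations, by \cite[Proposition 3.4]{Tunnell} applied to the twists of $\pi_p$. These facts are also collected in the proof of \cite[Lemma 1.4]{BLS}. In both cases $c(\psi)\ge s(\chi_p\psi^2)$.

\begin{lemma}\label{chars}
Let $\chi$ be twist-minimal and $s<e$. Then $2s\le e$. If $e=2m$ and $s(\psi)=m$, then $s(\chi_p\psi^2)=m$, unless $p>2$, $e=2$, $s=0$ and $\psi=\leg\cdot p$.
\end{lemma}

\begin{proof}
For odd $p$ the order of $\chi_p$ is prime to $p$, so $s\le1$. The first claim is now immediate from Definition \ref{tm}. If $m\ge2$, then $s<m=s(\psi^2)$ for odd $p$, and $s=m>s(\psi^2)$ for $p=2$. If $m=1$, then $p$ is odd. A character of order $2^{\nu_2(p-1)}$ is not a square, so $\chi_p\psi^2=\one$ forces $\chi_p=\psi^2=\one$.
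\end{proof}

\subsection{Sieving for twist-minimal forms}

From now on $\chi$ is twist-minimal. Call $n$ \emph{reduced} if every prime $p\mid n$ with $s<e$ satisfies $e=1$ and $p^2\nmid n$. We assume that $n$ is reduced until section \ref{general}.

Let $p\mid N$. If $s<e=2m$, consider the characters with $s(\psi)=s(\chi_p\psi)=m$, and let $\Psi$ contain one from each orbit of the involution $\psi\mapsto\overline{\chi_p\psi}$. If $e$ is odd, let $\Psi$ be empty. Given a function $G(j,\psi)$, defined for integers $j\ge s(\chi_p\psi^2)$ and extended by zero to all other $j$, put
\begin{equation}\label{Lambda}
\Lambda_pG=G(e,\one)-2G(e-1,\one)+G(e-2,\one)-\sum_{\psi\in\Psi}\bigl(G(m,\psi)-G(m-1,\psi)\bigr)
\end{equation}
if $s<e$ and $p\nmid n$. This is a rearrangement of the `decomposition formula' of \cite[\S4.1]{Child}. In the remaining cases put
\[
\Lambda_pG=G(e,\one)\quad\text{if }s=e,\qquad\qquad \Lambda_pG=G(1,\one)-G(0,\one)\quad\text{if }s<e,\ p\mid n.
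\]

\begin{lemma}\label{sieve}
Suppose that $s<e$ and $p\nmid n$. Let $c$ be any function of type \textup{(A)} or \textup{(B)}, and let $G(j,\psi)=(j+1-c(\psi))_+$. Then $\Lambda_pG$ is $1$ if $c(\one)=e=\min c$, and is $0$ otherwise.
\end{lemma}

\begin{proof}
Note that $G$ already vanishes for $j<s(\chi_p\psi^2)$. The first three terms of \eqref{Lambda} give $\delta_{c(\one)=e}$, and the sum counts the $\psi\in\Psi$ with $c(\psi)\le m$. We must show that this count is 1 if $c(\one)=e>\min c$, and 0 otherwise.

Suppose that $\psi\in\Psi$ and $c(\psi)\le m$. By Lemma \ref{chars}, either $m=1$ or $s(\chi_p\psi^2)=m$. Each alternative excludes type (B), and forces one of $\chi_1\psi$ and $\chi_2\psi$ to be trivial. Hence $\{\chi_1,\chi_2\}=\{\overline\psi,\chi_p\psi\}$. This determines the orbit of $\psi$, and gives $c(\one)=e>c(\psi)$.

Conversely, suppose that $c(\one)=e>c(\psi)$ for some $\psi$. In type (B) this requires $2s(\psi)=e>2$, and then Lemma \ref{chars} gives $c(\psi)\ge2s(\chi_p\psi^2)=e$, a contradiction. So $c$ has type (A). We have $s(\chi_1)=s(\chi_2)$, as otherwise $s$ would be the larger of the two and would exceed $e/2$. Since $e>c(\psi)\ge\iota$, the common value is $m=e/2$. Thus $\Psi$ contains $\overline{\chi_1}$ or $\overline{\chi_2}$, and $c$ is at most $m$ at both.
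\end{proof}

\begin{lemma}\label{global}
Given a pair $(j_p,\psi_p)$ for each $p\mid N$, put $M=\prod p^{j_p}$, and let $\psi$ be the primitive character $\prod\psi_p$. With each $\Lambda_p$ acting on its own pair,
\[
\Tr T_n|\Smin(N,\chi)=\Bigl(\prod_{p\mid N}\Lambda_p\Bigr)\Bigl(\overline{\psi(n)}\,\Tr T_n|\Sk(M,\chi\psi^2)\Bigr).
\]
\end{lemma}

\begin{proof}
Every $\psi$ which occurs has conductor coprime to $n$. The newforms contributing to $\Sk(M,\chi\psi^2)$ are of the form $f'=f\otimes\psi$, where $f$ has character induced by $\chi_\cond$ and level dividing a power of $N$. The span of the $f'(uz)$ is a tensor product over $p\mid N$ of spaces of dimension $(j_p+1-c_p(\psi_p))_+$. For $p\mid n$ this dimension exceeds 1 only if $j_p=1$ and $c_p(\one)=0$. In that case $p^2\nmid n$, and $U_p$ has diagonal entries $a_p(f')$ and $0$ on the basis $f'(z),f'(pz)$. Consequently
\[
\overline{\psi(n)}\,\Tr T_n|\Sk(M,\chi\psi^2)=\sum_fa_n(f)\prod_{p\mid N,\ p\nmid n}\bigl(j_p+1-c_p(\psi_p)\bigr)_+\prod_{p\mid(N,n)}\delta_{c_p(\one)\le j_p}.
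\]
It remains to see that $\Lambda_p$ takes the factor at $p$ to $\delta_{c_p(\one)=e=\min c_p}$. For $s<e$ and $p\nmid n$ this is Lemma \ref{sieve}. In the other two cases we get $\delta_{c_p(\one)=e}$, and $c_p(\one)=e$ forces type (A). If $s=e$, it makes one of $\chi_1,\chi_2$ trivial, so that $c_p\ge s(\chi_1\overline{\chi_2})=e$. If $s=0$ and $e=1$, it makes $\iota=1$, so that $c_p\ge1$.
\end{proof}

\section{Deriving the trace formula}\label{derivation}

We start from the Eichler--Selberg formula \cite[Theorem 12.4.11]{CS}, also stated in \cite[\S2.3]{BC}. If $k\ge2$, $n\ge1$, and $\theta$ is a character modulo $M$ with $\theta(-1)=(-1)^k$, then $\Tr T_n|\Sk(M,\theta)=A_1-A_2-A_3+A_4$. Writing $I(M)=M\prod_{p\mid M}(1+1/p)$, the terms are
\begin{align*}
A_1&=\frac{k-1}{12}\,n^{k/2-1}\theta(\sqrt n)I(M),\\
A_2&=\sum_{t^2<4n}\frac{\rho^{k-1}-\overline\rho^{k-1}}{\rho-\overline\rho}\sum_{v\mid\ell}\frac{h(d\ell^2/v^2)}{w(d\ell^2/v^2)}\,\frac{I(M)}{I(M/(M,v))}\sum_{\substack{x\bmod M\\ M\cdot(M,v)\mid F(x)}}\theta(x),\\
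A_3&=\sideset{}{'}\sum_{u\mid n,\ u\le\sqrt n}u^{k-1}\sum_{\substack{M_1M_2=M\\ (M_1,M_2)\mid(M/\cond(\theta),\,u-n/u)}}\phi\bigl((M_1,M_2)\bigr)\theta(y),\\
A_4&=\delta_{k=2,\,\theta=\one}\sum_{u\mid n,\ (n/u,M)=1}u,
\end{align*}
where $y\equiv u\pmod{M_1}$ and $y\equiv n/u\pmod{M_2}$.

By \cite[Theorem 7.24]{Cox}, the ratio $h/w$ at $dv^2$ is $v\prod_{p\mid v}\bigl(1-\leg dp/p\bigr)$ times its value at $d$. With the Chinese remainder theorem, this splits the inner sums into local factors. To describe them, let $\theta$ now be a character modulo $p^j$, and put $\kappa_0=1$ and $\kappa_b=p^b(1-\eta/p)$ for $b\ge1$. After removing $h(d)/w(d)$, the local factor of $A_2$ is
\begin{equation}\label{E}
E_j(\theta)=\sum_{b=0}^{\lambda}\kappa_{\lambda-b}\,\frac{I_j}{I_{j-\min(b,j)}}\sum_{\substack{x\bmod p^j\\ \nu_p(F(x))\ge j+\min(b,j)}}\theta(x).
\end{equation}
The local factor of $A_3$ is $H_j(\theta;u,n/u)$, where for any $\alpha,\beta\in\Z_p$ we define
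\begin{equation}\label{H}
H_j(\theta;\alpha,\beta)=\sum_{\substack{0\le i\le j\\ r_i\le\min(j-s(\theta),\,\nu_p(\alpha-\beta))}}\phi(p^{r_i})\theta(y_i),
\end{equation}
with $r_i=\min(i,j-i)$, $y_i\equiv\alpha\pmod{p^i}$ and $y_i\equiv\beta\pmod{p^{j-i}}$. The local factor of $A_1$ is $\theta(\sqrt n)I_j$. That of $A_4$ is $\sigma(p^{\nu_p(n)})$ if $j=0$, and $\delta_{s(\theta)=0}\,p^{\nu_p(n)}$ if $j\ge1$.

For $p\nmid N$ we have $j=0$, and these are already the factors in Theorem \ref{main}, since $E_0=\kappa_0+\dots+\kappa_\lambda=S_p$. For $p\mid N$, Lemma \ref{global} tells us to evaluate each local factor at $\theta=\chi_p\psi^2$ modulo $p^j$, multiply by $\overline{\psi(n)}$, and apply $\Lambda_p$. We call the result the \emph{sieved factor}.

\subsection{Local factors as integrals}

Give $\Z_p$ measure 1. By orthogonality, if $r\ge1$, or if $r=j=0$, then
\begin{equation}\label{disc}
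\int_{y+p^r\Z_p}\theta(x)\,dx=\delta_{r\ge s(\theta)}\,\theta(y)p^{-r}.
\end{equation}
For a monic quadratic $Q\in\Z_p[x]$, define
\[
X_i(Q)=\{x\in\Z_p:\nu_p(Q(x))\ge i\},\qquad J(Q)=I_j\sum_{i\ge j}\int_{X_i(Q)}\theta(x)\,dx.
\]

\begin{lemma}\label{integral}
Put $K=p^\lambda(p-\eta)/(p+1)$. Then $E_j(\theta)=K\,J(F)$, and for all $\alpha,\beta\in\Z_p$,
\[
H_j(\theta;\alpha,\beta)=\frac{p-1}{p+1}\,J\bigl((x-\alpha)(x-\beta)\bigr).
\]
\end{lemma}

\begin{proof}
Write $X_i=X_i(F)$ and $V_i=\int_{X_i}\theta$. The sets $X_i$ are read off from Lemma \ref{centre}, or from the roots of $F$ if $\eta=1$. For $i\le2\lambda$, the set $X_i$ is one class modulo $p^{\lceil i/2\rceil}$. The set $X_{2\lambda+1}$ consists of $1+\eta$ classes modulo $p^{\lambda+1}$. The later $X_i$ are empty if $\eta\ne1$, and consist of the classes of the two roots modulo $p^{i-\lambda}$ if $\eta=1$.

We match the terms of \eqref{E} with consecutive blocks of the series $KI_j\sum_{i\ge j}V_i$. The inner sum in \eqref{E} is $p^jV_{j+\min(b,j)}$. So for $b<\min(\lambda,j)$, the term of index $b$ is
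\[
p^{\lambda+j}(1-\eta/p)V_{j+b}=KI_jV_{j+b}.
\]
If $\lambda<j$, the only other term is $p^{\lambda+j}V_{j+\lambda}$. This equals $KI_j\sum_{i\ge j+\lambda}V_i$, because $V_{i+1}=(\eta/p)V_i$ in that range. If $\lambda\ge j$, then $\theta$ takes a constant value $\theta_0$ on $X_{2j}$, and the other terms are $I_j\theta_0\kappa_{\lambda-b}$ for $j\le b\le\lambda$. They add up to $KI_j\sum_{i\ge2j}V_i$, because
\begin{gather*}
K(\vol X_{2b}+\vol X_{2b+1})=Kp^{-b}(1+1/p)=\kappa_{\lambda-b}\qquad(b<\lambda),\\
K\sum_{i\ge2\lambda}\vol X_i=Kp^{-\lambda}\Bigl(1+\frac{1+\eta}{p-\eta}\Bigr)=\kappa_0.
\end{gather*}

For the second identity let $Q=(x-\alpha)(x-\beta)$, and for $i\in\Z$ let $Y_i$ be the set of $x\in\Z_p$ with $\nu_p(x-\alpha)\ge i$ and $\nu_p(x-\beta)\ge j-i$. Each $x$ lies in exactly $(\nu_p(Q(x))-j+1)_+$ of these sets, so $J(Q)=I_j\sum_{i\in\Z}\int_{Y_i}\theta$. For $j=0$ this is $\sum_ip^{-|i|}=(p+1)/(p-1)$, as required. For $j\ge1$ we have $\frac{p-1}{p+1}I_j=\phi(p^j)$. If $0<i<j$, then $Y_i$ is $y_i+p^{j-r_i}\Z_p$ when $\nu_p(\alpha-\beta)\ge r_i$, and is empty otherwise. So by \eqref{disc}, $\phi(p^j)\int_{Y_i}\theta$ is the term of index $i$ in \eqref{H}. The indices $i\ge j$ together contribute $\theta(\alpha)$, and the indices $i\le0$ contribute $\theta(\beta)$. These are the two end terms of \eqref{H}.
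\end{proof}

\begin{lemma}\label{elliptic}
If $\eta=1$ and $\alpha,\beta$ are the roots of $F$, then $E_j(\theta)=p^\lambda H_j(\theta;\alpha,\beta)$. If $\eta\ne1$, put $\tau=\max(j,2s(\theta)-1)$. Then
\begin{equation}\label{shallow}
E_j(\theta)=KI_j\theta(x_0)\sum_{\tau\le i\le g}p^{-\lceil i/2\rceil},
\end{equation}
and for $g\ge\tau-1$ we also have
\begin{equation}\label{deep}
E_j(\theta)=\frac{p^\lambda(p-\eta)}{p-1}\,H_j(\theta;x_0,x_0)+\frac{\eta-1}{p-1}\,\theta(x_0)I_j.
\end{equation}
\end{lemma}

\begin{proof}
The first claim is immediate from Lemma \ref{integral}. If $\eta\ne1$, then $X_i(F)=X_i((x-x_0)^2)$ for $i\le g$, and $X_i(F)$ is empty for $i>g$. Now \eqref{disc} gives \eqref{shallow}, and shows that the same expression, summed over all $i\ge\tau$, is $KJ((x-x_0)^2)$. This is the first term of \eqref{deep}. The second term removes the tail, since $K\sum_{i>g}p^{-\lceil i/2\rceil}=(1-\eta)/(p-1)$ for both $\eta=-1$ and $\eta=0$.
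\end{proof}

\subsection{Formula for $s=e$}

Here there is nothing to sieve. The factor of $A_1$ is $\chi_p(\sqrt n)I_e$, and that of $A_4$ is zero. Only the end terms of \eqref{H} occur, so $H_e(\chi_p;\alpha,\beta)=\chi_p(\alpha)+\chi_p(\beta)$. This is the factor of $C_3$, and Lemma \ref{elliptic} with $\tau=2e-1$ gives \eqref{Sprim}. All of this holds whether or not $p$ divides $n$.

\subsection{Formula for $s<e$ and $p\nmid n$}

By Lemma \ref{chars}, the term $G(m-1,\psi)$ of \eqref{Lambda} is absent unless $p>2$, $e=2$, $s=0$ and $\psi=\leg\cdot p$. This is also the only case in which $\psi$ is fixed by the involution.

\subsubsection{$A_1$ term}

As $\overline{\psi(n)}\psi^2(\sqrt n)=1$ for square $n$, the sieved factor is $\chi_p(\sqrt n)\Lambda_pI_j$. We check that
\begin{equation}\label{index}
\Lambda_pI_j=D_p.
\end{equation}
The first three terms of \eqref{Lambda} give $p-1$ if $e=1$, give $(p+1)(p-2)+1-s$ if $e=2$, and give $p^{e-3}(p-1)^2(p+1)$ if $e\ge3$. For $p=2$ the set $\Psi$ is empty: no character has conductor 2, and for $m\ge2$ we have $s=m$, while a quotient of two characters of conductor $2^m$ has smaller conductor. This proves \eqref{index} when $\varepsilon=1$.

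Now let $p$ be odd and $e=2m$. If $m\ge2$, then $|\Psi|=p^{m-2}(p-1)^2/2$, and subtracting $|\Psi|I_m$ halves the value above. If $m=1$, then $|\Psi|=(p-1)/2-s$, and subtracting $|\Psi|(p+1)-(1-s)$ leaves $(p-1)(p-1+2s)/2$.

\subsubsection{$A_3$ term}

The sieved factor is zero, by the following lemma.

\begin{lemma}\label{vanish}
For all $\alpha,\beta\in\Z_p^\times$ we have $\Lambda_p\bigl(\overline{\psi(\alpha\beta)}\,H_j(\chi_p\psi^2;\alpha,\beta)\bigr)=0$.
\end{lemma}

\begin{proof}
The term of index $i$ in \eqref{H} is the sum of $\theta_1(\alpha)\theta_2(\beta)$ over the factorisations $\theta=\theta_1\theta_2$ with $s(\theta_1)\le i$ and $s(\theta_2)\le j-i$. To see this, suppose by symmetry that $i\le j-i$. The sum is then empty unless $s(\theta)\le j-i$, in which case it is
\[
\theta(\beta)\sum_{s(\theta_1)\le i}\theta_1(\alpha/\beta)=\delta_{\nu_p(\alpha-\beta)\ge i}\,\phi(p^i)\theta(\beta).
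\]
Take $\theta=\chi_p\psi^2$, write $\theta_1=\chi_1\psi$ and $\theta_2=\chi_2\psi$, and sum over $i$. This gives
\[
\overline{\psi(\alpha\beta)}\,H_j(\chi_p\psi^2;\alpha,\beta)=\sum_{\chi_1\chi_2=\chi_p}\chi_1(\alpha)\chi_2(\beta)\bigl(j+1-s(\chi_1\psi)-s(\chi_2\psi)\bigr)_+.
\]
Each function $c(\psi)=s(\chi_1\psi)+s(\chi_2\psi)$ has type (A), and $c(\overline{\chi_1})=s<e$. By Lemma \ref{sieve}, $\Lambda_p$ annihilates every summand.
\end{proof}

\subsubsection{$A_4$ term}

The local factor is $\delta_{s(\theta)=0}$ for all $j\ge0$. The sum over $\Psi$ therefore vanishes, and the sieved factor is $\delta_{s=0}(1-2+\delta_{e\ge2})=\delta_{s=0}\,\mu(p^e)$.

\subsubsection{$A_2$ term}

If $\eta=1$, the sieved factor is zero by Lemmas \ref{elliptic} and \ref{vanish}, since $\alpha\beta=n$. Let $\eta\ne1$. Then $x_0$ is a unit, by Lemma \ref{centre} and our convention for $g=0$. By Lemma \ref{chars}, every pair $(j,\psi)$ present in \eqref{Lambda} has $\tau\in\{e-1,e\}$, with two exceptions for which $\tau=e-2$:
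\begin{equation}\label{exceptions}
(e-2,\one)\ \text{ if }e\ge2,\ 2s<e;\qquad\qquad \bigl(0,\leg\cdot p\bigr)\ \text{ if }p>2,\ e=2,\ s=0.
\end{equation}

Suppose that $g\ge e-1$. Then \eqref{deep} applies to every pair. Also $\psi(n)=\psi(x_0^2)$ by Lemma \ref{centre}, because $s(\psi)\le\lfloor e/2\rfloor\le\lceil g/2\rceil$. Lemma \ref{vanish} removes the first term of \eqref{deep}, and by \eqref{index} the second becomes $(\eta-1)\chi_p(x_0)D_p/(p-1)$. This is the first line of \eqref{Simprim} if $e\ge2$, and is $\eta-1$ if $e=1$.

Suppose that $g\le e-2$. Then the sum in \eqref{shallow} is empty unless $g=e-2$ and the pair is one of \eqref{exceptions}. In that case it has a single term, and
\[
E_{e-2}(\theta)=Kp^{-\lceil g/2\rceil}I_{e-2}\,\theta(x_0),\qquad Kp^{-\lceil g/2\rceil}=\begin{cases}1&\text{if }\eta=-1,\\ 1/(p+1)&\text{if }\eta=0.\end{cases}
\]
Both pairs have coefficient $+1$ in \eqref{Lambda}, and the second carries the weight $\overline{\psi(n)}=\leg np$. This gives the remaining lines of \eqref{Simprim}.

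\subsection{Formula for $s<e$ and $p\mid n$}

Since $n$ is reduced, we have $e=1$, $s=0$ and $\nu_p(n)=1$. The terms $A_1$ and $C_1$ vanish, as $n$ is not a square. The sieved factor of $A_4$ is $p-\sigma(p)=-1$. If $\alpha\beta=n$ in $\Z_p$, then exactly one of $\alpha,\beta$ is a unit, so $H_1-H_0=0$. This disposes of $A_3$, and also of $A_2$ when $p\nmid t$, since then $\eta=1$. If $p\mid t$, then $F$ is an Eisenstein polynomial, so $\eta=\lambda=0$, and \eqref{E} gives $E_1-E_0=0-1$. The sieved factor of $A_2$ is therefore $\eta-1$ for every $t$.

We have now proved that the trace is $C_1-C_2-C_3+C_4$ whenever $n$ is reduced and $\chi(-1)=(-1)^k$.

\subsection{Passing to general $n$}\label{general}

If $\chi(-1)\ne(-1)^k$, the space is zero. The greatest common divisor in Theorem \ref{main} fails to be square-free exactly when some $p\mid n$ has $s<e$ and $e\ge2$, and then the trace is zero by \eqref{ap}. Every other $n$ is obtained from a reduced one by repeated multiplication by squares of primes $p$ with $s<e=1$. By \eqref{ap}, replacing $n$ with $p^2n$ multiplies the trace by $\chi_\cond(p)p^{k-2}$. It suffices to show that it does the same to each $C_i$.

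This is clear for $C_1$ and $C_4$, while $C_3=0$. In $C_2$ for $p^2n$, the terms with $p\nmid t$ have $\eta=1$, and so vanish. The others arise from the terms for $n$ by the substitution $(t,n)\mapsto(pt,p^2n)$. This multiplies the quotient involving $\rho$ by $p^{k-2}$, and fixes $d$ and $S_p$. At a prime $q\ne p$ it fixes $\eta$, $\lambda$, $g$ and $\leg nq$, and multiplies $\alpha$, $\beta$ and the class $x_0$ by $p$. So it multiplies $S_q$ by $\chi_q(p)$. Since $\prod_{q\ne p}\chi_q(p)=\chi_\cond(p)$, the proof of Theorem \ref{main} is complete.\qed

\subsection{Recovering the original case lists}\label{compare}

We finish by matching Theorem \ref{main} with \cite[Theorem 2.1]{Child}. In that statement, $\chi_p(t/2)$ has to be read as 1 when $\chi_p$ is trivial, even if $p$ divides $t/2$, and we follow this convention here.

The terms $C_1$ and $C_4$ agree as they stand. Child's $C_3$ lists one further case, with $p=2$, $e>2$ even and $s<e/2$, which does not occur for twist-minimal $\chi$. In $C_2$, his $(t\pm u)/2$ are our $\alpha,\beta$. If $p\mid(N,n)$, then either $\gamma=0$, so that $\eta=1$ and $\lambda=0$, or $F\equiv x^2\pmod p$, so that \eqref{Sprim} vanishes. This gives his list for such primes. From now on let $p\nmid n$.

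For odd $p$ we have $g=\gamma$, and $x_0=t/2$ if $g>0$. For $p=2$ we have $g=\gamma$, $\gamma-1$ or $\gamma-2$ according as $\nu_2(d)=0$, 2 or 3, so that $\lceil g/2\rceil=\lfloor\gamma/2\rfloor$. The value $\chi_2(x_0)$ occurs only when $g>0$ and $\lceil g/2\rceil\ge s$, and then Lemma \ref{centre} gives
\begin{equation}\label{sign}
\chi_2(x_0)=(1-2\delta_{\gamma=2s})\chi_2(t/2).
\end{equation}

Let $s=e$. If $\eta=1$ and $g\ge2e-1$, then both roots are congruent modulo $p^e$ to the number given for $x_0$ in Lemma \ref{centre}. So the second line of \eqref{Sprim} holds for all $\eta$, which is how Child groups the cases. For $p=2$ that line applies when $\gamma\ge2e$, and its bracket is $(2^{\lfloor\gamma/2\rfloor+1}-3\cdot2^{e-1})(1-\eta)+\delta_{2\nmid d}\,2^{\lambda+1}$, as in \cite{Child}.

Let $s<e$ and $p>2$. Since $\gamma>0$ implies $\leg np=1$, our values for $\gamma\ge e-2$ combine into Child's expression
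\[
\delta_{e=1\text{ or }(\frac np)=1}\,\frac{(1-\eta)p^{e-3}}{(2,e)}\,\chi_p(t/2)\Bigl(\delta_{e>2}+p\bigl(\delta_{e=2}(1-2s)+\delta_{2\mid e,\,\gamma=e-2}-\delta_{\gamma\ge e-1}\,p\bigr)\Bigr).
\]

Let $s<e$ and $p=2$. For $e\le2$ we get $S_2=(1-\eta)(\frac32\delta_{e=2,\,\gamma=0}-1)$. For $e\ge3$, the factor $S_2$ is $(1-\eta)2^{e-3}\chi_2(x_0)$ multiplied by $-3$ if $g\ge e-1$, by $1$ if $g=e-2$ is odd, and by $0$ otherwise. Using \eqref{sign}, this becomes
\[
S_2=(1-\eta)2^{e-3}\chi_2(t/2)\begin{cases}
-3&\text{if }\gamma>e,\\
(-1)^e+2&\text{if }\gamma=e,\ s=\lfloor e/2\rfloor,\\
1-2(-1)^d&\text{if }\gamma=e-1,\ 2\nmid e,\ s=\lfloor e/2\rfloor,\\
2(-1)^d-1&\text{if }\gamma\in\{e-1,e\},\ s<\lfloor e/2\rfloor,\\
0&\text{otherwise.}
\end{cases}
\]
This is the list derived in \cite[\S4.1.4]{Child}. In the statement of Theorem 2.1 in the arXiv version of that paper, the factor $\chi_2(t/2)$ is missing from the fourth line. The omission matters only when $s=2$ and $e\ge7$ is odd, but there the factor is needed. For example, if $N=128$, $\cond(\chi)=4$, $k=3$ and $n=17$, then only $t=\pm2$ contribute and the trace is $-16$. Without the factor these two terms would cancel.

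\end{document}
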